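\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\pmod}[1]{\, (\mathrm{mod} {\, #1})}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title[Products of primes in the Riemann hypothesis range]{Products of primes in arithmetic progressions in the Riemann hypothesis range}
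\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every modulus $q$, the products of two primes up to $\sqrt{q}(\log q)^{100}$ equidistribute in almost all reduced classes modulo $q$, and the products of four such primes equidistribute in every reduced class. The estimates are uniform in short intervals. Apart from the power of the logarithm, these are the ranges that the generalized Riemann hypothesis provides, and the first is best possible. Our proof uses the recent zero-free half-plane for Dirichlet $L$-functions and a new bound for bilinear forms whose kernel is an arbitrary bounded function modulo $q$. It uses no zero density estimate.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Main result}
Let $q\geq 1$ and $\gcd(a,q)=1$. The generalized Riemann hypothesis (GRH) gives an asymptotic formula for the number of primes $p\equiv a\pmod{q}$ in $(x-h,x]$ as soon as
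\begin{equation}
\label{eqn:GRH_range}
h/q\geq \sqrt{x}(\log x)^{C}
\end{equation}
for a suitable constant $C$. If one only asks for almost all classes and intervals, then GRH allows $h/q\geq(\log x)^C$. It gives the same ranges for products of primes of prescribed sizes.

Thorner and Zaman \cite{TZ} proved an unconditional prime number theorem that is uniform in $q$ and $h$. In their work, the zero-free region governs the error term, while a zero density estimate governs the range. The first of these inputs has since become much stronger: no Dirichlet $L$-function vanishes when $\re(s)>\frac78$ \cite{OpenAI}. The range is still tied to the density of zeros, and reaching the exponent $\frac12$ in \eqref{eqn:GRH_range} along these lines calls for the density hypothesis. We show that the full GRH ranges can be reached without it for products of two and of four primes of equal size.

Let $z\geq2$ and $T\geq1$. For $y>0$, put $\cJ(y)=(ye^{-1/T},y]$, and let $V_k(y)$ be the volume of $\{(u_1,\ldots,u_k)\in(0,z]^k\colon u_1\cdots u_k\in\cJ(y)\}$. Thus
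\[
V_k(y)=\frac{1}{(k-1)!}\int_{\cJ(y)}\Big(\log\frac{z^k}{u}\Big)^{k-1}du,\qquad y\leq z^k,
\]
and $V_k(y)\asymp z^k/T$ when $z^k\ll y\leq z^k/2$. Define
\[
R_k(y,a):=\sum_{\substack{p_1,\ldots,p_k\leq z\\ p_1\cdots p_k\in\cJ(y)\\ p_1\cdots p_k\equiv a\pmod{q}}}(\log p_1)\cdots(\log p_k)-\frac{V_k(y)}{\varphi(q)}.
\]

\begin{theorem}
\label{thm:main}
Let $q\geq1$ be an integer, and let $T\geq1$ and $z\geq2$ satisfy $qT\leq z^2$. Then
\begin{equation}
\label{eqn:two}
\frac{1}{\varphi(q)}\sum_{\substack{a\pmod{q}\\ \gcd(a,q)=1}}\int_0^\infty|R_2(y,a)|^2\frac{dy}{y}\ll\Big(\frac{z^2}{\varphi(q)T}\Big)^2(\log z)^8\Big(\frac{qT}{z^2}\Big)^{1/18}.
\end{equation}
Moreover, for every $y>0$ and every $a$ coprime to $q$,
\begin{equation}
\label{eqn:four}
R_4(y,a)\ll\frac{z^4}{\varphi(q)T}(\log z)^8\Big(\frac{qT}{z^2}\Big)^{1/18}.
\end{equation}
The implied constants are absolute and effectively computable.
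\end{theorem}

\begin{remark}
Both estimates give equidistribution once $z^2\geq qT(\log z)^{145}$. For \eqref{eqn:two}, this is optimal up to the power of the logarithm, because there are fewer than $z^2$ products to share among about $\varphi(q)T$ pairs of a class and an interval. We have not optimized the exponents $8$ and $\frac1{18}$.
\end{remark}

\begin{remark}
The only input that is not classical is the zero-free half-plane from the preprint \cite{OpenAI}, which enters through Lemma \ref{lem:pointwise}. Any fixed half-plane would serve, with other exponents in place of $8$ and $\frac1{18}$.
\end{remark}

\begin{remark}
We do not reach \eqref{eqn:GRH_range} for the primes themselves, and we do not improve Linnik's constant. Section \ref{subsec:primes} describes the obstacle.
\end{remark}

The choices $y=x$, $z=2x^{1/4}$, and $1/T=\log\frac{x}{x-h}$ turn \eqref{eqn:four} into an asymptotic formula in the range \eqref{eqn:GRH_range}.

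\begin{corollary}
\label{cor:interval}
If $\gcd(a,q)=1$ and $q\sqrt{x}\leq h\leq x/2$, then
\[
\sum_{\substack{p_1,\ldots,p_4\leq 2x^{1/4}\\ x-h<p_1p_2p_3p_4\leq x\\ p_1p_2p_3p_4\equiv a\pmod{q}}}\prod_{j=1}^4\log p_j=\frac{1}{6\varphi(q)}\int_{x-h}^x\Big(\log\frac{16x}{u}\Big)^3du\,\Big[1+O\Big((\log x)^8\Big(\frac{q\sqrt{x}}{h}\Big)^{1/18}\Big)\Big].
\]
\end{corollary}

For long intervals, we obtain the following covering statements.

\begin{corollary}
\label{cor:cover}
Let $q$ be sufficiently large, and let $z=\sqrt{q}(\log q)^{100}$.
\begin{enumerate}
\item All but $O(\varphi(q)/(\log q)^3)$ reduced classes modulo $q$ contain a product $p_1p_2$ with $p_1,p_2\leq z$.
\item Every reduced class contains a product $p_1p_2p_3$ with $p_1,p_2\leq z$ and $p_3\leq q$.
\item Every reduced class contains a product $p_1p_2p_3p_4$ with $p_1,p_2,p_3,p_4\leq z$.
\end{enumerate}
\end{corollary}

\begin{proof}
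Take $T=1$, so that $(\log z)^8(qT/z^2)^{1/18}\ll(\log q)^{-3}$. A class $a$ that is missed in (1) has $|R_2(y,a)|\gg z^2/\varphi(q)$ for $z^2/4\leq y\leq z^2/2$, so (1) follows from \eqref{eqn:two}. For a given $a$, there are $\gg q/\log q$ distinct classes $a\bar p_3$ with $p_3\leq q$ and $p_3\nmid q$. One of them is covered by (1), which proves (2). Finally, (3) follows from \eqref{eqn:four} with $y=z^4/2$.
\end{proof}

\subsection{Connections with earlier results}

Erd\H{o}s, Odlyzko, and S\'ark\"ozy \cite{EOS} raised the problem of representing every reduced class modulo $q$ by two primes up to $q$. This is open even under GRH. Friedlander, Kurlberg, and Shparlinski \cite{FKS} studied averaged versions. For every modulus, they represented almost all classes with two factors up to $q^{1/2+\epsilon}$, provided that one factor is only required to be squarefree. Corollary \ref{cor:cover}(1) makes both factors prime.

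Matom\"aki and Ter\"av\"ainen \cite{MT} proved that products of two primes up to $q$ cover a proportion $\frac23-\epsilon$ of the classes, and that products of three primes up to $q^{1+\epsilon}$ cover all of them. Primes up to $q$ suffice for the second statement when $q$ is cube-free. Their proof needs no zero-free half-plane. For powers of a fixed prime, Banks and Shparlinski \cite{BS} covered almost all classes with two primes up to $q$.

The closest competitor to Theorem \ref{thm:main} comes from combining \cite{OpenAI} with a zero density estimate
\[
\sum_{\chi\pmod{q}}N(\sigma,T,\chi)\ll_{\epsilon}(qT)^{A(1-\sigma)+\epsilon}.
\]
The explicit formula then gives a power saving in \eqref{eqn:two} and \eqref{eqn:four} when $z\geq(qT)^{A/4+\epsilon}$. Chen, Gupta, and Li \cite{CGL}, building on work of Guth and Maynard \cite{GM}, proved that $A=\frac73$ is admissible. This leads to the condition $z\geq(qT)^{7/12+\epsilon}$. Theorem \ref{thm:main} replaces $\frac7{12}$ with $\frac12$, which corresponds to the density hypothesis $A=2$, and it replaces $(qT)^{\epsilon}$ with a power of a logarithm.

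Ranges of this quality are familiar when one prime factor is very small, as in the work of Matom\"aki and Radziwi\l\l{} \cite{MR}. There, one bounds the short factor pointwise and applies the mean value theorem to the rest. Our integers have no short factor. We introduce a small auxiliary prime $p$ through the equation $n_1n_2-kk'=qp$, which we read first modulo $k$ and then modulo $k'$. Inserting an auxiliary congruence and passing to the complementary divisor is modeled on the amplification method of Duke, Friedlander, and Iwaniec \cite{DFI}. Our iteration over lengths resembles that in Heath-Brown's quadratic large sieve \cite{HB}. The new point is that the two readings of the equation compare a matrix with its adjoint.

\subsection*{Organization}
In Section \ref{sec:main_proof}, we state our bilinear estimate (Theorem \ref{thm:flexible}) and deduce Theorem \ref{thm:main} by way of a fourth moment of character sums over primes. Section \ref{sec:further} gives two more consequences and discusses the case of a single prime. Section \ref{sec:flexible} contains the proof of Theorem \ref{thm:flexible}.

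Throughout, $G=(\Z/q\Z)^{\times}$, $\bar n$ is the inverse of $n$ in $G$, $\chi_0$ is the principal character, and $\|\cdot\|$ is the $\ell^2$ norm.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main_proof}

For a Dirichlet character $\chi$ and $t\in\R$, define
\[
E(y;\chi,t):=\sum_{p\leq y}\chi(p)p^{it}\log p-\one_{\chi=\chi_0}\frac{y^{1+it}}{1+it}.
\]
We use \cite[Theorem 1.1]{OpenAI} in the following form: $L(s,\chi)\neq0$ for every Dirichlet character $\chi$ and every $s$ with $\re(s)>\frac78$.

\begin{lemma}
\label{lem:pointwise}
If $\chi$ is a character modulo $k$, $y\geq2$, and $t\in\R$, then
\[
E(y;\chi,t)\ll y^{7/8}\big(\log(ky(|t|+2))\big)^3.
\]
\end{lemma}

\begin{proof}
We may assume that $y\geq e^{16}$. Apply Perron's formula to $-\frac{L'}{L}(s-it,\chi)$, truncated at height $V=y+2|t|+2$, and move the contour to $\re(s)=\frac78+\frac1{\log y}$. The only pole crossed is at $s=1+it$, when $\chi=\chi_0$. On the new contour, $s-it$ is at distance at least $1/\log y$ from every zero and at distance $\gg1$ from $1$. The partial fraction expansion \cite[Ch.~15, 16]{Davenport} therefore gives $\frac{L'}{L}(s-it,\chi)\ll(\log y)\log(kV)$. Here the Euler factors at primes dividing $k$ contribute $O(\log k)$. The stated bound follows, since proper prime powers contribute $O(\sqrt y)$.
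\end{proof}

For an integrable function $W\colon G\times\R\to\C$ and a character $\chi\pmod{q}$, let
\[
\widehat W(\chi,t):=\frac1{\varphi(q)}\sum_{a\in G}\int_{\R}W(a,u)\bar\chi(a)e^{-itu}du.
\]
The next theorem says that characters are the only obstruction to cancellation in a balanced bilinear form, once its length passes $\sqrt{qT}$.

\begin{theorem}
\label{thm:flexible}
Let $T\geq1$ and $2\leq L\leq X$, and assume that $qT\leq X^2$. Let $W\colon G\times\R\to\C$ satisfy
\[
|W(a,u)|\leq1,\qquad |W(a,u)-W(a,v)|\leq T|u-v|,\qquad W(a,u)=0\ \text{ unless }\ L\leq e^{-u}\leq8L.
\]
Put $\delta=\sup_{\chi,t}|\widehat W(\chi,t)|$. If $\alpha$ and $\beta$ are square-summable sequences and $\beta$ is supported on $[X,2X]$, then
\[
\sum_{\substack{\gcd(m,n)=1\\ \gcd(mn,q)=1}}\frac{\alpha_m\beta_n}{\sqrt{\varphi(m)\varphi(n)}}W\Big(m\bar n,\log\frac mn\Big)\ll\|\alpha\|\|\beta\|(\log X)^3\Big(\delta+L^{1/2}\Big(\frac{qT}{X^2}\Big)^{1/18}\Big).
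\]
The implied constant is absolute and effectively computable.
\end{theorem}

For the rest of this section, $z\geq2$, $q\leq z^2$, and $\cL=\log z$. The hybrid mean value theorem \cite[Theorem 6.4]{Montgomery} states that if $U\geq1$, then
\[
\sum_{\chi\pmod{q}}\int_{-U}^U\Big|\sum_{n\leq M}c_n\chi(n)n^{it}\Big|^2dt\ll(qU+M)\sum_{n\leq M}|c_n|^2.
\]
Applying it to the square of a sum over primes, we find that
\begin{equation}
\label{eqn:MVT}
\sum_{\chi\pmod{q}}\int_{-U}^U|E(y;\chi,t)|^4dt\ll(qU+y^2)y^2\cL^2,\qquad 1\leq y\leq z.
\end{equation}
We need to beat the term $y^4$ on the right.

\begin{proposition}
\label{prop:moment}
If $U\geq1$, then
\[
\cM(U):=\sum_{\chi\pmod{q}}\int_{-U}^U|E(z;\chi,t)|^4dt\ll z^4\Big(\cL^8\Big(\frac{qU}{z^2}\Big)^{1/18}+\cL^2\frac{qU}{z^2}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eqn:MVT}, we may assume that $qU\leq z^2$. Let $\sqrt{qU}\leq N\leq z/2$, and put $\Delta=qU/N^2$. Let $c_p=(\log p)/N$ for primes $p\in(N,2N]$ that do not divide $q$, and let $c_p=0$ otherwise. Define
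\[
A(\chi,t)=\sum_pc_p\chi(p)p^{it},\qquad A_0(\chi,t)=\frac{\one_{\chi=\chi_0}}{N}\int_N^{2N}v^{it}dv,
\]
so that $N(A-A_0)=E(2N;\chi,t)-E(N;\chi,t)$. We claim that
\begin{equation}
\label{eqn:claim}
\sum_{\chi\pmod{q}}\int_{-U}^U|A(\chi,t)-A_0(\chi,t)|^4dt\ll\cL^8\Delta^{1/18}.
\end{equation}
The claim implies the proposition. Indeed, choose $z_0=z2^{-j}$ with $j\geq0$ and $qU\leq z_0^2<4qU$. Apply \eqref{eqn:MVT} with $y=z_0$ and \eqref{eqn:claim} with $N=z_0,2z_0,\ldots,z/2$. Minkowski's inequality gives
\[
\cM(U)^{1/4}\ll(qU\cL)^{1/2}+\cL^2\sum_NN\Big(\frac{qU}{N^2}\Big)^{1/72}\ll\cL^2z\Big(\frac{qU}{z^2}\Big)^{1/72}.
\]

It remains to prove \eqref{eqn:claim}. Let $\ell$ be the least prime with $\ell\geq7$ and $\ell\nmid q$. By Chebyshev's estimates, $\ell\ll\log(2q)\ll\cL$. If $N\leq\ell$, then $\Delta\gg\cL^{-2}$, and \eqref{eqn:claim} follows from \eqref{eqn:MVT}. Hence we assume that $N>\ell$. The role of $\ell$ is to separate the sizes of the two variables, as Theorem \ref{thm:flexible} requires.

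Let $\nu$ be the measure on $G\times\R$ that places mass $c_{p_1}c_{p_2}$ at
\[
\Big(p_1\overline{\ell p_2},\ \log\frac{p_1}{\ell p_2}\Big)
\]
for each pair of distinct primes $p_1,p_2\in(N,2N]$ not dividing $q$. Let $\nu_0$ be the product of the uniform probability measure on $G$ with the image of $N^{-2}dv_1dv_2$ on $(N,2N]^2$ under $(v_1,v_2)\mapsto\log\frac{v_1}{\ell v_2}$. Then
\begin{equation}
\label{eqn:D}
\int\chi(a)e^{itu}d(\nu-\nu_0)=\bar\chi(\ell)\ell^{-it}D(\chi,t),\qquad D:=|A|^2-|A_0|^2-\sum_pc_p^2.
\end{equation}
Note that $D$ is real. Put $T_0=4U$ and $\psi(u)=T_0\max\{0,1-T_0|u|\}$, and define
\[
W(a,u):=\varphi(q)\int_{\{a\}\times\R}\psi(u-v)\,d(\nu-\nu_0)(a,v).
\]
We now check the hypotheses of Theorem \ref{thm:flexible} for a multiple of $W$.

Since $e^{1/T_0}<\frac43$, the function $W$ vanishes unless $\ell/3\leq e^{-u}\leq8\ell/3$. Next, suppose that two different pairs $(p_1,p_2)$ and $(p_1',p_2')$ in the definition of $\nu$ give the same class in $G$. Then $p_1p_2'-p_1'p_2$ is a nonzero multiple of $q$, so their real coordinates differ by $\gg q/N^2$. A given class and a given interval of length $2/T_0$ therefore contain $\ll1+N^2/(qT_0)\ll N^2/(qT_0)$ atoms of $\nu$, each of mass $\ll(\cL/N)^2$. The real factor of $\nu_0$ has bounded density. It follows that
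\begin{equation}
\label{eqn:W_bounds}
|W(a,u)|\ll\cL^2,\qquad |W(a,u)-W(a,v)|\ll\cL^2T_0|u-v|.
\end{equation}
By \eqref{eqn:D},
\[
\widehat W(\chi,t)=K(t)\chi(\ell)\ell^{it}D(\chi,t),\qquad K(t):=\Big(\frac{\sin(t/2T_0)}{t/2T_0}\Big)^2.
\]
We have $A,A_0\ll1$ and $\sum_pc_p^2\ll\cL/N$. Since $K(t)(\log(2qN(|t|+2)))^3\ll\cL^3$, Lemma \ref{lem:pointwise} yields
\begin{equation}
\label{eqn:W_hat}
\sup_{\chi,t}|\widehat W(\chi,t)|\ll\cL^3N^{-1/8}\leq\cL^3\Delta^{1/18}.
\end{equation}

Apply Theorem \ref{thm:flexible} to $W/(C\cL^2)$, where $C$ is a large absolute constant, with $X=\ell N$, $L=\ell/3$, and $T=T_0$. Take $\alpha_p=c_p\sqrt{\varphi(p)}$ and $\beta_{\ell p}=c_p\sqrt{\varphi(\ell p)}$, and let all other terms be zero. Then $\|\alpha\|\|\beta\|\ll\ell^{1/2}\cL$. Because $N>\ell$, the condition $\gcd(p_1,\ell p_2)=1$ is equivalent to $p_1\neq p_2$. Using \eqref{eqn:W_bounds} and \eqref{eqn:W_hat}, we obtain
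\[
\int Wd\nu\ll\ell^{1/2}\cL\cdot\cL^3\big(\cL^3+\cL^2\ell^{1/2}\big)\Delta^{1/18}\ll\cL^8\Delta^{1/18}.
\]
Fourier inversion gives $W(a,u)=\frac1{2\pi}\sum_\chi\int_\R\widehat W(\chi,t)\chi(a)e^{itu}dt$. Since $\int_\R|A_0(\chi_0,t)|^2dt\ll1$, it follows from \eqref{eqn:W_hat} that $\int Wd\nu_0\ll\cL^3\Delta^{1/18}$. Therefore, by \eqref{eqn:D},
\begin{equation}
\label{eqn:D_bound}
\frac1{2\pi}\sum_{\chi\pmod{q}}\int_\R K(t)D(\chi,t)^2dt=\int Wd(\nu-\nu_0)\ll\cL^8\Delta^{1/18}.
\end{equation}

Finally, the identity $|A|^2-|A_0|^2=|A-A_0|^2+2\re((A-A_0)\overline{A_0})$ shows that
\[
|A-A_0|^4\ll D^2+(\cL/N)^2+|A-A_0|^2|A_0|^2.
\]
Sum over $\chi$ and integrate over $[-U,U]$, where $K(t)\gg1$. The first term is bounded by \eqref{eqn:D_bound}, the second contributes $O(\cL^2\Delta)$, and the third contributes $O(\cL^6N^{-1/4})$ by Lemma \ref{lem:pointwise}. This proves \eqref{eqn:claim}.
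\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $E=E(z;\chi,t)$ and $I=\one_{\chi=\chi_0}z^{1+it}/(1+it)$, and put $\mathcal{E}=\cL^8(qT/z^2)^{1/18}$. Since $qT/z^2\geq z^{-2}$, Lemma \ref{lem:pointwise} gives
\begin{equation}
\label{eqn:cross}
\sum_{\chi\pmod{q}}\int_\R\big(|E|^2|I|^2+|E||I|^3\big)dt\ll z^{4-1/8}\cL^6\ll z^4\mathcal{E}.
\end{equation}
By the orthogonality of characters,
\[
\int_0^\infty R_2(y,a)y^{it}\frac{dy}y=\frac{1}{\varphi(q)}\Big(\int_0^{1/T}e^{itv}dv\Big)\sum_{\chi\pmod{q}}\bar\chi(a)\big((I+E)^2-I^2\big).
\]
Plancherel's theorem and \eqref{eqn:cross} now bound the left side of \eqref{eqn:two} by
\[
\ll\frac1{\varphi(q)^2}\sum_{\chi\pmod{q}}\int_\R\frac{|E|^4+|E|^2|I|^2}{T^2+t^2}dt\ll\frac{1}{\varphi(q)^2T^2}\Big(z^4\mathcal{E}+\sum_{j\geq0}4^{-j}\cM(2^jT)\Big).
\]
The sum over $j$ is $O(z^4\mathcal{E})$ by Proposition \ref{prop:moment}. This proves \eqref{eqn:two}.

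For \eqref{eqn:four}, let $g$ be the trapezoidal function that equals $1$ on $\log\cJ(y)$ and falls to $0$ over a distance $z^{-5}$ at each end. We replace the indicator function of $\cJ(y)$ with $g(\log u)$ in both terms of $R_4(y,a)$. Only $O(1)$ integers up to $z^4$ are affected, and each has weight at most $24\cL^4$. The volume changes by $O(z^{-1})$. Thus
\[
R_4(y,a)=\frac1{2\pi\varphi(q)}\sum_{\chi\pmod{q}}\bar\chi(a)\int_\R\widehat g(t)\big((I+E)^4-I^4\big)dt+O(\cL^4),
\]
where $\widehat g(t)=\int_\R g(u)e^{-itu}du\ll\min\{T^{-1},|t|^{-1},z^5t^{-2}\}$. Since $(I+E)^4-I^4\ll|E|^4+|E||I|^3$, we deduce from \eqref{eqn:cross} that
\[
R_4(y,a)\ll\frac1{\varphi(q)T}\Big(z^4\mathcal{E}+\sum_{j\geq0}2^{-j}\min\Big\{1,\frac{z^5}{2^jT}\Big\}\cM(2^jT)\Big)+\cL^4.
\]
By Proposition \ref{prop:moment}, the sum over $j$ is $\ll z^4(\mathcal{E}+\cL^3qT/z^2)\ll z^4\mathcal{E}$. The term $\cL^4$ is absorbed because $\varphi(q)T\leq z^2$. This proves \eqref{eqn:four}.
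\end{proof}

\section{Further consequences}
\label{sec:further}

\subsection{Arbitrary kernels}
The classical way to bound a bilinear form modulo $q$ at length $q^{1/2+\epsilon}$ is to apply the Cauchy--Schwarz inequality and complete the sum. That argument needs nearly square-root cancellation in the correlation sums of the kernel, which usually comes from algebraic geometry. Theorem \ref{thm:flexible} reaches the same length from a logarithmic saving against characters alone.

\begin{corollary}
\label{cor:kernel}
Let $F\colon G\to\C$ satisfy $|F|\leq1$, and let $\delta=\max_{\chi}|\varphi(q)^{-1}\sum_{a\in G}F(a)\chi(a)|$. Let $N\geq\max\{2,\sqrt q\}$. If $\alpha$ is supported on $[N,2N]$ and $\beta$ is supported on $[8N,16N]$, then
\[
\sum_{\substack{\gcd(m,n)=1\\ \gcd(mn,q)=1}}\alpha_m\beta_nF(m\bar n)\ll N\|\alpha\|\|\beta\|(\log N)^3\Big(\delta+\Big(\frac q{N^2}\Big)^{1/18}\Big).
\]
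\end{corollary}

\begin{proof}
Let $\omega$ be the trapezoidal function that equals $1$ when $4\leq e^{-u}\leq16$ and is supported where $3\leq e^{-u}\leq24$. Apply Theorem \ref{thm:flexible} with $W(a,u)=F(a)\omega(u)$, $L=3$, $T=4$, and $X=8N$ to the sequences $\alpha_m\sqrt{\varphi(m)}$ and $\beta_n\sqrt{\varphi(n)}$.
\end{proof}

\subsection{Prescribed digits}
Thorner and Zaman \cite{TZ} prescribed a proportion $\frac5{12}-\epsilon$ of the digits of a prime, divided arbitrarily between the two ends of its expansion. For products of four primes of equal size, the proportion can be taken up to $\frac12$.

\begin{corollary}
Let $b\geq2$, let $K$ be sufficiently large in terms of $b$, and let $A,B\geq1$ be integers with $A+B\leq\frac K2-150\log_bK$. Prescribe the last $A$ and the first $B$ digits of a $K$-digit integer in base $b$, with the last digit coprime to $b$ and the first digit nonzero. Then some integer with these digits is a product of four primes, each at most $2b^{K/4}$.
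\end{corollary}

\begin{proof}
The last $A$ digits determine a reduced class modulo $q=b^A$. Let $d$ be the integer formed by the first $B$ digits. If $T=4b^B$ and $y=(d+\frac12)b^{K-B}$, then every integer in $\cJ(y)$ has $K$ digits and begins with $d$. With $z=2b^{K/4}$, we have $V_4(y)\gg_bz^4/T$ and $qT/z^2\leq K^{-150}$. The relative error in \eqref{eqn:four} is thus $O_b(K^{-1/3})$.
\end{proof}

\subsection{Comparison with the problem for primes}
\label{subsec:primes}
To treat the primes in almost all classes with $x=q^{1+\epsilon}$, one would decompose the von Mangoldt function into multilinear pieces. One of these has three variables of size $x^{1/3}$. Any grouping of them gives a bilinear form whose two lengths have ratio $L\asymp x^{1/3}$, and then the factor $L^{1/2}$ in Theorem \ref{thm:flexible} outweighs the saving. The same difficulty arises in the range \eqref{eqn:GRH_range} from six variables of size $x^{1/6}$. We do not know how to handle such unbalanced forms.

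\section{A flexible bilinear estimate: Proof of Theorem \ref{thm:flexible}}
\label{sec:flexible}

In this section, $\cL=\log X$ and $H=X^2/(qT)\geq1$. Let $\cN$ be the set of positive integers coprime to $q$. All sequences are indexed by $\cN$. For $m,n\in\cN$, put
\[
w(m,n)=\one_{\gcd(m,n)=1}W\Big(m\bar n,\log\frac mn\Big),\qquad w^+(m,n)=\one_{\gcd(m,n)=1}\one_{Lm\leq n\leq8Lm},
\]
so that $|w|\leq w^+$. Consider the operator and its adjoint
\[
(\cT\beta)_k=\sum_n\frac{w(k,n)\beta_n}{\sqrt{\varphi(k)\varphi(n)}},\qquad(\cT^*\beta)_k=\sum_n\frac{\overline{w(n,k)}\beta_n}{\sqrt{\varphi(k)\varphi(n)}}.
\]
The operator $\cT$ moves the support of a sequence down by a factor of about $L$, and $\cT^*$ moves it up. We first show that $\cT$ is almost normal. This will let us carry the problem up to lengths at which it is easy. All integers below are at most $X^{O(1)}$, so we may use the bounds $n/\varphi(n)\ll\cL$ and $\sum_{d\mid n}1/d\ll\cL$.

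\begin{lemma}
\label{lem:normal}
If $\beta$ is supported on $[X,X^{34}]$, then
\[
\big|\|\cT\beta\|^2-\|\cT^*\beta\|^2\big|\ll L\cL^4H^{-1/9}\|\beta\|^2.
\]
\end{lemma}

\begin{proof}
Put $b_n=\beta_n/\sqrt{\varphi(n)}$. For $k\in\cN$, let $f_k(n)=b_nw(k,n)$ and $g_k(n)=b_n\overline{w(n,k)}$. Both are supported on integers coprime to $k$, and
\begin{equation}
\label{eqn:norms}
\|\cT\beta\|^2=\sum_k\frac1{\varphi(k)}\Big|\sum_nf_k(n)\Big|^2,\qquad\|\cT^*\beta\|^2=\sum_k\frac1{\varphi(k)}\Big|\sum_ng_k(n)\Big|^2.
\end{equation}

We begin with the trivial bounds. For a finitely supported function $f$ on the integers coprime to $k$, define
\[
\|f\|_{(k)}^2=\sum_{r\pmod{k}}\Big(\sum_{n\equiv r\pmod{k}}|f(n)|\Big)^2.
\]
If $f$ and $f'$ are two such functions and $c\in\Z$, then the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eqn:matching}
\sum_{n_1n_2\equiv c\pmod{k}}|f(n_1)f'(n_2)|\leq\|f\|_{(k)}\|f'\|_{(k)},\qquad\frac1{\varphi(k)}\Big|\sum_nf(n)\Big|^2\leq\|f\|_{(k)}^2.
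\end{equation}
The support of $f_k$ meets each class modulo $k$ in $O(L)$ points, and a given $n$ lies in it only if $k\leq n/L$. The support of $g_k$ meets each class at most once, and a given $n$ lies in it only if $k\leq8Ln$. Hence
\begin{equation}
\label{eqn:trivial}
\sum_k\big(\|f_k\|_{(k)}^2+\|g_k\|_{(k)}^2\big)\ll L\sum_nn|b_n|^2\ll L\cL\|\beta\|^2.
\end{equation}
This bound also holds with $w^+$ in place of $w$. By \eqref{eqn:norms}--\eqref{eqn:trivial}, we may assume that $H\geq4^9$. We normalize so that $\|\beta\|=1$.

Put $P=H^{8/9}$, and note that $2qP\leq2X^2H^{-1/9}\leq X^2/2$. Let $\mathbb{E}_p$ denote the average over primes $p\in(P,2P]$ with weights proportional to $\log p$. For every character $\chi$ to a modulus $k\leq8LX^{34}$, Lemma \ref{lem:pointwise} gives
\begin{equation}
\label{eqn:expander}
\mathbb{E}_p\chi(p)=\one_{\chi=\chi_0}+O(\cL^3H^{-1/9}).
\end{equation}
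For $k\in\cN$ and $f$ as above, we have
\[
Q_{k,p}(f):=\sum_{n_1n_2\equiv qp\pmod{k}}f(n_1)\overline{f(n_2)}=\frac1{\varphi(k)}\sum_{\chi\pmod{k}}\bar\chi(qp)\Big(\sum_nf(n)\chi(n)\Big)\Big(\sum_n\overline{f(n)}\chi(n)\Big).
\]
Both sides vanish if $p\mid k$. Averaging over $p$ and using \eqref{eqn:expander}, the Cauchy--Schwarz inequality, and orthogonality, we find that
\[
\mathbb{E}_pQ_{k,p}(f)=\frac1{\varphi(k)}\Big|\sum_nf(n)\Big|^2+O\big(\cL^3H^{-1/9}\|f\|_{(k)}^2\big).
\]
Therefore, by \eqref{eqn:norms} and \eqref{eqn:trivial},
\begin{equation}
\label{eqn:difference}
\|\cT\beta\|^2-\|\cT^*\beta\|^2=\mathbb{E}_p\Big(\sum_kQ_{k,p}(f_k)-\sum_{k'}Q_{k',p}(g_{k'})\Big)+O(L\cL^4H^{-1/9}).
\end{equation}

Next, we discard the terms with $p\mid n_1n_2$. Let $\beta^{(p)}$ be the restriction of $\beta$ to the multiples of $p$. By \eqref{eqn:matching} and by \eqref{eqn:trivial} applied to $\beta$ and $\beta^{(p)}$, these terms contribute $O(L\cL\|\beta^{(p)}\|)$ to each of the two sums in \eqref{eqn:difference}. Since
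\[
\mathbb{E}_p\|\beta^{(p)}\|^2\ll\frac1P\sum_n|\beta_n|^2\sum_{p\mid n}\log p\ll\frac{\cL}P,
\]
their average is absorbed by the error term.

The remaining terms of both sums are indexed by the same set
\[
\mathcal{S}_p=\{(k,k',n_1,n_2)\in\cN^4\colon n_1n_2-kk'=qp,\ \gcd(kk',n_1n_2)=1,\ n_1,n_2\in[X,X^{34}]\}.
\]
To see this, consider a remaining term of $Q_{k,p}(f_k)$. The integer $k'=(n_1n_2-qp)/k$ is positive because $qp\leq X^2/2$. It lies in $\cN$ because $kk'\equiv n_1n_2\pmod{q}$. Also, $\gcd(kk',n_1n_2)=\gcd(qp,n_1n_2)=1$. Conversely, each element of $\mathcal{S}_p$ arises exactly once in this way. The same reasoning applies with $k$ and $k'$ exchanged. What is left of the difference of the two sums in \eqref{eqn:difference} is thus
\begin{equation}
\label{eqn:swap}
\sum_{\mathcal{S}_p}b_{n_1}\overline{b_{n_2}}\Big(w(k,n_1)\overline{w(k,n_2)}-w(n_2,k')\overline{w(n_1,k')}\Big).
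\end{equation}
On $\mathcal{S}_p$, we have $k\bar n_1\equiv n_2\overline{k'}\pmod{q}$ and
\[
\log\frac k{n_1}-\log\frac{n_2}{k'}=\log\Big(1-\frac{qp}{n_1n_2}\Big)\ll\frac{qP}{X^2}.
\]
The Lipschitz condition on $W$ then gives $w(k,n_1)-w(n_2,k')\ll qTP/X^2=H^{-1/9}$. Likewise, $w(k,n_2)-w(n_1,k')\ll H^{-1/9}$. The bracket in \eqref{eqn:swap} is therefore
\[
\ll H^{-1/9}\big(w^+(k,n_1)w^+(k,n_2)+w^+(n_1,k')w^+(n_2,k')\big).
\]
By \eqref{eqn:matching} and by \eqref{eqn:trivial} with $w^+$ in place of $w$, the sum \eqref{eqn:swap} is $O(L\cL H^{-1/9})$ for each $p$. The lemma follows.
\end{proof}

At lengths much larger than $qT$, the integers sample $G\times\R$ finely, and $\cT$ is controlled by the Fourier transform of $W$.

\begin{lemma}
\label{lem:far}
If $\beta$ is supported on $[X^8,X^{34}]$, then $\|\cT\beta\|\ll\cL^2(\delta+X^{-1})\|\beta\|$.
\end{lemma}

\begin{proof}
For finitely supported sequences $\xi$ and $\eta$, let
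\[
B(\xi,\eta)=\sum_{m,n\in\cN}\frac{\xi_m\eta_n}{\sqrt{mn}}W\Big(m\bar n,\log\frac mn\Big).
\]
Schur's test with the weights $n^{-1/2}$ shows that
\begin{equation}
\label{eqn:schur}
\sum_{L/2\leq n/m\leq16L}\frac{|\xi_m\eta_n|}{\sqrt{mn}}\ll\|\xi\|\|\eta\|.
\end{equation}
In particular, $B(\xi,\eta)\ll\|\xi\|\|\eta\|$. We claim that if $\xi$ and $\eta$ are supported on $[X^5/8,\infty)$, then
\begin{equation}
\label{eqn:continuous}
B(\xi,\eta)\ll(\delta+X^{-3})\|\xi\|\|\eta\|.
\end{equation}

Give $G$ the counting measure. Convolution with $W$ is an operator $\mathcal{C}$ on $L^2(G\times\R)$, and its norm is $\varphi(q)\delta\leq q\delta$ by Plancherel's theorem. For $n\in\cN$, let $e_n$ be the indicator function of $\{n\bmod q\}\times[\log n,\log(n+q))$, scaled to have norm $1$. These sets are disjoint, so the $e_n$ are orthonormal. If $m,n\geq X^5/8$, then $qT/m$ and $qT/n$ are at most $8X^{-3}\leq1$. The Lipschitz condition gives
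\[
\frac1q\langle\mathcal{C}e_n,e_m\rangle=\frac1{\sqrt{mn}}\Big(W\Big(m\bar n,\log\frac mn\Big)+O\big(X^{-3}\one_{L/2\leq n/m\leq16L}\big)\Big).
\]
Together with \eqref{eqn:schur}, this proves \eqref{eqn:continuous}.

Now let $\alpha$ be supported on $[X^7/8,X^{34}]$, an interval that contains the support of $\cT\beta$. For $d\in\cN$, put
\[
\xi^{(d)}_m=\alpha_{dm}\sqrt{\frac{dm}{\varphi(dm)}},\qquad\eta^{(d)}_n=\beta_{dn}\sqrt{\frac{dn}{\varphi(dn)}}.
\]
Removing the condition $\gcd(m,n)=1$ by M\"obius inversion, we obtain
\[
\sum_m\alpha_m(\cT\beta)_m=\sum_{d\in\cN}\frac{\mu(d)}dB(\xi^{(d)},\eta^{(d)})\ll\sum_{d\in\cN}\frac{\lambda_d}{d}\|\xi^{(d)}\|\|\eta^{(d)}\|.
\]
Here $\lambda_d=\delta+X^{-3}$ for $d\leq X^2$, by \eqref{eqn:continuous}, and $\lambda_d=1$ for $d>X^2$, by \eqref{eqn:schur}. For $n\leq X^{34}$, the divisor bound gives $\sum_{d\mid n}\lambda_d/d\ll\cL(\delta+X^{-1})$. By the Cauchy--Schwarz inequality, the last display is $O(\cL^2(\delta+X^{-1})\|\alpha\|\|\beta\|)$. The lemma follows by duality.
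\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexible}]
For $j\geq0$, let $I_j=[L^jX,2(8L)^jX]$, and let $s_j$ be the norm of $\cT$ on the sequences supported on $I_j$. The sum in the theorem is at most $s_0\|\alpha\|\|\beta\|$ in absolute value, so it suffices to bound $s_0$.

Let $J$ be the least integer with $L^J\geq X^7$. Since $2\leq L\leq X$, we have $J\ll\cL$ and $(8L)^J\leq L^{4J}\leq X^{32}$. Thus $I_j\subseteq[X,X^{34}]$ for $0\leq j\leq J$, and $I_J\subseteq[X^8,X^{34}]$.

Let $j<J$, and let $\beta$ be a unit vector supported on $I_j$. The sequence $\gamma=\cT^*\beta$ is supported on $I_{j+1}$. Hence $\|\gamma\|^2=\langle\cT\gamma,\beta\rangle\leq s_{j+1}\|\gamma\|$, and so $\|\cT^*\beta\|\leq s_{j+1}$. Lemma \ref{lem:normal} now gives
\[
s_j^2\leq s_{j+1}^2+O(L\cL^4H^{-1/9}).
\]
The coefficient of $s_{j+1}^2$ is exactly $1$, so iterating only adds the errors. We sum over $j<J$ and bound $s_J$ by Lemma \ref{lem:far}, obtaining
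\[
s_0^2\ll\cL^4(\delta+X^{-1})^2+L\cL^5H^{-1/9}.
\]
Since $X^{-1}\leq H^{-1/18}$, we conclude that $s_0\ll\cL^3(\delta+L^{1/2}H^{-1/18})$.
\end{proof}

\end{document}
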